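\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\od}{\overset{d}{=}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\tp}{\overset{P}{\to}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bF}{\overline{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A criterion for the Erd\H{o}s-Tur\'an law for permutations derived from stick-breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the order of a random permutation sampled from a
stick-breaking partition of the unit interval with an arbitrary factor $W$.
The logarithm of the order, centered and scaled, has a nondegenerate limit law
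if and only if $y\mapsto\me\min(|\log W|,y)^2$ is regularly varying, and we
identify all the limits. This removes the density assumptions from a theorem of
Gnedin, Iksanov and Marynych, adds the regimes which it leaves out, and supplies
the converse. The arithmetic part of the proof is a central limit theorem, valid
for every $W$, for the logarithm of the ratio of the product of the cycle
lengths to the order.
\end{abstract}

\section{Introduction}

Two integers are naturally attached to the cycle lengths of a permutation of
$[n]:=\{1,\dots,n\}$: their product and their least common multiple. The latter
is the order of the permutation in the symmetric group. For cycles of lengths
$6$, $4$ and $2$, say, the product is $48$ and the order is $12$. For a random
permutation $\Pi_n$ of $[n]$ we denote the product by $T_n$, the order by $O_n$
and the number of cycles by $K_n$.

If $\Pi_n$ has Ewens' distribution, which weights a permutation by $\theta>0$ to
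the power of its number of cycles, then
\begin{equation}\label{et}
\frac{\log O_n-(\theta/2)\log^2n}{\sqrt{(\theta/3)\log^3n}}\ \dod\ \mathcal N(0,1),
\quad n\to\infty .
\end{equation}
This is due to Erd\H{o}s and Tur\'an \cite{ET} for $\theta=1$ and to Arratia and
Tavar\'e \cite{AT} in general. Gnedin, Iksanov and Marynych \cite{GIM} extended
\eqref{et} to permutations derived from stick-breaking with a factor
$W\in(0,1)$. They obtained normal and stable limits under two kinds of
assumptions. First, $|\log W|$ is attracted to a stable law of index
$\alpha\in(1,2]$. Second, $W$ has a density, subject to monotonicity or growth
conditions near $0$ and $1$. The density is used to compare $O_n$ with $T_n$.

In this paper we settle the question of weak convergence of $\log O_n$ for all
laws of $W$. No density is needed. There are three further regimes:
$\alpha=1$, $\alpha\in[0,1)$, and constant $W$. Outside these and the regimes of
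\cite{GIM}, no centering and scaling produce a nondegenerate limit. The
comparison of $O_n$ with $T_n$ is made conditionally on the partition of the
interval, since the noise of sampling alone equidistributes the cycle lengths in
residue classes. It shows that $\log(T_n/O_n)$ obeys one and the same central
limit theorem for every $W$.

Several earlier works are close to ours. The passage from $\log T_n$ to a
perturbed random walk is taken from \cite{GIM}. Limit theorems for cycle counts
in this model, including the case $\me|\log W|=\infty$, are found in
\cite{GIM10,AIM}. The renewal shot noise which arises after that passage was
treated by Iksanov \cite{Iks} for $\alpha\in(0,1)\cup(1,2]$, with a conjecture
for $\alpha=1$, and by Kabluchko and Marynych \cite{KM} for slowly varying
tails. Thus the sufficiency half of our renewal argument is largely known in
substance, and we include a short proof because the converse uses the same
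lemmas. On the arithmetic side, Buraczewski, Iksanov and Marynych \cite{BIM}
proved a central limit theorem for the logarithm of the least common multiple of
$\kappa\le\sqrt n$ independent uniform elements of $[n]$. The norming
$\sqrt{\kappa/2}\,\log\kappa$ and the idea of cutting the primes at $\kappa$
appear there. For Ewens' permutations and other cycle weights, refinements of
\eqref{et} were given in \cite{BT,Zach,SZ}. In particular, Zacharovas
\cite{Zach} found that the zeros of the zeta function enter $\me\log O_n$ for
the uniform permutation. We know of no earlier limit theorem for $O_n$ under
stick-breaking beyond that of \cite{GIM}.

Section \ref{Perm} describes the model and Section \ref{Main} states the
results. Section \ref{approx} compares $\log O_n$ with $\log T_n$. The limit
laws are derived in Section \ref{weak}, and the converse is proved in Section
\ref{nec}. The Appendix contains the auxiliary statements.

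\section{Permutations derived from stick-breaking}\label{Perm}

\paragraph{The construction.} Let $W_1,W_2,\dots$ be independent copies of a
random variable $W$ with values in $(0,1)$. The points $W_1\cdots W_k$,
$k\in\mn$, cut $(0,1]$ into intervals of lengths
$$P_k:=W_1\cdots W_{k-1}(1-W_k),\quad k\in\mn .$$
Independently, throw $n$ uniform points labeled $1,\dots,n$ on $(0,1]$. The
labels falling in one interval, read from left to right, form a cycle of
$\Pi_n$. Ewens' distribution corresponds to $W\od{\rm beta}(\theta,1)$, see
\cite{GIM}.

\paragraph{The occupancy scheme.} Call the intervals boxes, and let $Z_{n,k}$ be
the number of points in box $k$. Given the frequencies $(P_k)$, the vector
$(Z_{n,k})_{k\in\mn}$ is multinomial with means $\lambda_k:=nP_k$. Its nonzero
entries are the cycle lengths.

\paragraph{The random walk.} Put $\xi:=|\log W|$ and $\eta:=|\log(1-W)|$, define
$\xi_k,\eta_k$ from $W_k$ in the same way, and let $S_0:=0$,
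$S_k:=\xi_1+\dots+\xi_k$. Then $P_k=\exp(-S_{k-1}-\eta_k)$. We write
$$\bF(y):=\mmp\{\xi>y\},\quad m(y):=\me\min(\xi,y),\quad
U(y):=\sum_{k\ge0}\mmp\{S_k\le y\}.$$
The renewal function $U$ is subadditive, and by Wald's identity (see \cite{Eri})
\begin{equation}\label{eri}
y/m(y)\le U(y)\le 2y/m(y),\quad y>0 .
\end{equation}
In particular, $U(y)\to\infty$ and $U(y)=O(y)$ as $y\to\infty$, and
$U(ty)\le(1+t)U(y)$. A closed interval of unit length contains on average at
most $U(1)$ of the points $S_k$. As $\eta_k$ is independent of $S_{k-1}$, the
same holds for the points $\log\lambda_k$. Hence, for every $n$ and every
measurable $g\ge0$,
\begin{equation}\label{dri}
\me\sum_{k\ge1}g(\lambda_k)\le U(1)\sum_{i\in\mathbb Z}\ \sup_{e^i\le\lambda\le e^{i+1}}g(\lambda).
\end{equation}

\section{Main results}\label{Main}

Let $\mu:=\me\xi$, and let $\sigma^2:=\Var\xi$, with $\sigma^2=\infty$ whenever
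$\me\xi^2=\infty$. Set
$$v(y):=\me\min(\xi,y)^2,\qquad H(y):=\tfrac12\,\me\big((y-\eta)^+\big)^2
=\frac{y^2}2-\int_0^y\!\!\int_0^z\mmp\{\eta>s\}\,\dd s\,\dd z .$$
The von Mangoldt function $\Lambda(d)$ equals $\log p$ if $d$ is a power of a
prime $p$, and $0$ otherwise. Define
$$\Psi(t):=\sum_{d\ge2}\Lambda(d)\big(e^{-t/d}-1+t/d\big),\quad t\ge0 .$$
Below $\ell$ denotes a function slowly varying at $\infty$, and $\gamma$ is
Euler's constant.

\begin{thm}\label{main}
Let $W$ have an arbitrary law on $(0,1)$. There exist $a_n>0$ and $b_n\in\mr$
such that $(\log O_n-b_n)/a_n$ converges in distribution to a nondegenerate
random variable $X$ if and only if $v$ is regularly varying at $\infty$. In that
event exactly one of the following cases occurs, where $x:=\log n$.
\begin{itemize}
\item[\rm(a)] $0<\sigma^2<\infty$. With $b_n=H(x)/\mu$ and
$a_n=(3\mu^3)^{-1/2}\sigma x^{3/2}$, the limit is standard normal.

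\item[\rm(b)] $\sigma^2=\infty$ and $\me\xi^21_{\{\xi\le y\}}\sim\ell(y)$. With
$b_n=H(x)/\mu$ and $a_n=(3\mu^3)^{-1/2}xc(x)$, where $t\ell(c(t))\sim c(t)^2$ and
$c(t)\to\infty$, the limit is standard normal.

\item[\rm(c)] $\bF(y)\sim y^{-\alpha}\ell(y)$, $\alpha\in(1,2)$. With
$b_n=H(x)/\mu$ and $a_n=((\alpha+1)\mu^{\alpha+1})^{-1/\alpha}xc(x)$, where
$t\bF(c(t))\to1$,
$$\me e^{izX}=\exp\big\{-|z|^\alpha\Gamma(1-\alpha)\big(\cos(\pi\alpha/2)
+i\sin(\pi\alpha/2)\,{\rm sgn}\,z\big)\big\}.$$

\item[\rm(d)] $\bF(y)\sim y^{-1}\ell(y)$. Choose $c=c(x)\to\infty$ so that
$x\bF(c)\sim m(c)$. With $b_n=H(x)/m(c)$ and $a_n=xc/m(c)$,
$$\me e^{izX}=\exp\big\{-\tfrac\pi4|z|+\tfrac{iz}2\big(\log|z|+\gamma-\tfrac12\big)\big\}.$$

\item[\rm(e)] $\bF(y)\sim y^{-\alpha}\ell(y)$, $\alpha\in[0,1)$. With $b_n=0$ and
$a_n=x/\bF(x)$, the limit is determined by its moments
$$\me X^j=\frac{j!}{\Gamma(1-\alpha)^j}\prod_{i=1}^j
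\frac{\Gamma(i(1+\alpha)+1-\alpha)}{\Gamma(i(1+\alpha)+1)},\quad j\in\mn .$$
For $\alpha=0$ it is standard exponential.

\item[\rm(f)] $W$ is constant. With $\nu:=|\log(1-W)|$,
$$b_n=\frac{(x-\nu)^2}{2\mu}+\frac x2-\Psi\Big(\frac x\mu\Big)\quad\text{and}\quad
a_n=\sqrt{\frac{x}{2\mu}}\,\log x,$$
the limit is standard normal.
\end{itemize}
\end{thm}

Consequently, \emph{$\log O_n$ is asymptotically normal if and only if $v$ is
slowly varying}. Parts (a)--(c) are the conclusions of Part I of the main
theorem of \cite{GIM}, now without any assumption on a density. In case (a) the
centering can be simplified to $x^2/(2\mu)$ exactly when $x^2/2-H(x)=o(x^{3/2})$,
that is, when $\mmp\{\eta>y\}=o(y^{-1/2})$. This contains Part II of that
theorem, whose hypothesis makes the tails of $\xi$ and $\eta$ exponentially small.

The next result is the arithmetic input. It has no hypothesis at all.

\begin{thm}\label{gap}
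For every law of $W$ on $(0,1)$ we have $K_n\tp\infty$ and
$$\frac{\log T_n-\log O_n-\Psi(K_n)}{\sqrt{K_n/2}\,\log K_n}\ \dod\ \mathcal N(0,1),
\quad n\to\infty .$$
In particular, $(\log T_n-\log O_n)/(K_n\log K_n)\tp1$.
\end{thm}

In case (f) all the fluctuations of $\log O_n$ come from Theorem \ref{gap}. They
are small enough for the zeros of the zeta function to matter.

\begin{cor}\label{rh}
Let $W$ be constant. Part {\rm(f)} of Theorem \ref{main} remains true with
$\Psi(t)$ replaced by $t\log t-t$ if and only if the Riemann hypothesis holds.
\end{cor}

\paragraph{Examples.} Any $W$ which takes finitely many values, at least two,
falls under (a) with centering $x^2/(2\mu)$. On the other hand, let
$\bF(y)=y^{-3/2}(2+\sin\log y)/2$ for $y\ge1$. Then $W$ has a density and
$\mu<\infty$, but none of the six cases applies, so $\log O_n$ has no limit law.

\section{Approximation of $\log O_n$ by $\log T_n$}\label{approx}

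We write $d\mid z$ only if $z$ is a \emph{positive} multiple of $d$, so that
$\sum_{d\mid z}\Lambda(d)=\log^+z$ for all integers $z\ge0$. The least common
multiple of $d,d'$ is denoted by $[d,d']$, and $C$ stands for constants which
may change from line to line.

Let $(z_k)_{k\in B}$ be nonnegative integers, finitely many of them nonzero, and
let $D_d:=\#\{k\in B:d\mid z_k\}$. The logarithm of the ratio of the product of
the nonzero $z_k$ to their least common multiple is
$$\Delta(B):=\sum_d\Lambda(d)(D_d-1)^+ ,$$
as one checks prime by prime (cf.\ \cite{DP}). Put
$$\omega_y(z):=\sum_{d\le y}\Lambda(d)1_{\{d\mid z\}},\qquad
g_y(z,z'):=\sum_{d>y}\Lambda(d)1_{\{d\mid z,\ d\mid z'\}} .$$
Inserting a new entry $z$ increases $\Delta$ by the sum of $\Lambda(d)$ over
those $d\mid z$ which divide an old entry. Hence, for $B'\subset B$ and $y\ge1$,
\begin{align}
0\le\Delta(B)-\Delta(B\setminus B')&\le\sum_{k\in B'}\log^+z_k,\label{ins1}\\
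\Delta(B)-\Delta(B\setminus B')&\le\sum_{k\in B'}\Big(\omega_y(z_k)
+\sum_{i\in B\setminus\{k\}}g_y(z_i,z_k)\Big).\label{ins2}
\end{align}

\begin{lemma}\label{poi}
Let $(z_k)_{k\in B}$ be $\kappa$ independent Poisson variables, all with means at
least $\kappa^{10}$. As $\kappa\to\infty$, for any choice of such means,
\begin{equation}\label{cltB}
\frac{\Delta(B)-\Psi(\kappa)}{\sqrt{\kappa/2}\,\log\kappa}\ \dod\ \mathcal N(0,1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{div}, uniformly in $d$ and in $i\ne k$,
\begin{equation}\label{equi}
\mmp\{d\mid z_k\}=1/d+O(\kappa^{-5}),\qquad \me g_{\kappa^2}(z_i,z_k)=O(\kappa^{-2}).
\end{equation}
In particular, $\mmp\{d\mid z_k\}\le C/d$ for $d\le\kappa^5$. Set
$w(d):=\min(d/\kappa,\kappa/d)$. By \eqref{mert}, each dyadic block contributes
$O(1)$ to $\sum\Lambda(d)/d$, so
\begin{equation}\label{wsum}
\sum_d\Lambda(d)d^{-1}\sqrt{w(d)}=O(1).
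\end{equation}
Decompose $\Delta(B)=A+R+R'$, where
$$A:=\sum_{k\in B}\omega_\kappa(z_k),\qquad
R:=\sum_{d\le\kappa^2}\Lambda(d)(D_d-1)^+-A,$$
and $R'$ collects the terms with $d>\kappa^2$. Since $(D-1)^+\le\binom D2$, the
second relation in \eqref{equi} gives $\me R'=O(1)$.

\emph{The mean.} We have
$$\me(D_d-1)^+=\me D_d-1+\mmp\{D_d=0\}=\kappa/d-1+(1-1/d)^\kappa+O(\kappa^{-4}),$$
and $0\le e^{-\kappa/d}-(1-1/d)^\kappa\le\kappa d^{-2}e^{-(\kappa-1)/d}\le Cw(d)/d$.
The terms with $d>\kappa^2$ contribute at most
$\kappa^2\sum_{d>\kappa^2}\Lambda(d)d^{-2}=O(1)$ to $\Psi(\kappa)$. By
\eqref{wsum} and \eqref{cheb}, $\me(A+R)=\Psi(\kappa)+O(1)$.

\emph{The linear part.} By \eqref{equi},
$$\Var\omega_\kappa(z_k)=\sum_{d,d'\le\kappa}\Lambda(d)\Lambda(d')
\Big(\frac1{[d,d']}-\frac1{dd'}\Big)+O(\kappa^{-3}).$$
Only powers of one and the same prime contribute. The sum is therefore
$\sum_{p\le\kappa}p^{-1}\log^2p+O(1)=\frac12\log^2\kappa+O(\log\kappa)$. Next,
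$$\me\,\omega_\kappa(z_k)^4\le C\sum_{d_1,\dots,d_4\le\kappa}
\frac{\Lambda(d_1)\cdots\Lambda(d_4)}{[d_1,\dots,d_4]} .$$
Group the $d$'s by their underlying primes, and sum within a group with its
largest member $d$ fixed. A group of size $i$ gives a factor at most
$i\sum_{d\le\kappa}\Lambda(d)d^{-1}\log^{i-1}d=O(\log^i\kappa)$. Thus the fourth
moment is $O(\log^4\kappa)$. By Lyapunov's theorem,
$(A-\me A)/(\sqrt{\kappa/2}\log\kappa)\dod\mathcal N(0,1)$.

\emph{The remainder.} Let $R_k$ be defined like $R$, with the same cut points but
with $z_k$ deleted. For $d\le\kappa$ let $E_d$ be the event that $d$ divides no
$z_i$ with $i\ne k$. For $\kappa<d\le\kappa^2$ let $E_d$ be the event that $d$
divides some such $z_i$. These events are independent of $z_k$, and
$$|R-R_k|\le\sum_{d\le\kappa^2}\Lambda(d)1_{\{d\mid z_k\}}1_{E_d}.$$
Moreover, $\mmp(E_d)\le Cw(d)$. Indeed, for large $\kappa$ this probability is at
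most $e^{-(\kappa-1)/(2d)}$ in the first range and at most $C\kappa/d$ in the
second. Expand the square. For coprime $d,d'$ use
$\mmp(E_d\cap E_{d'})\le C\sqrt{w(d)w(d')}$, and for $d'\mid d$ use
$\mmp(E_d\cap E_{d'})\le Cw(d)$. By \eqref{wsum},
$$\me(R-R_k)^2\le C\Big(\sum_d\frac{\Lambda(d)\sqrt{w(d)}}d\Big)^2
+C\sum_{d\le\kappa^2}\frac{\Lambda(d)w(d)\log d}d=O(\log\kappa).$$
The Efron-Stein inequality $\Var R\le\sum_k\me(R-R_k)^2$ (see \cite[Section
3.1]{BLM}) gives $\Var R=O(\kappa\log\kappa)=o(\kappa\log^2\kappa)$, and
\eqref{cltB} follows.
\end{proof}

The order is not monotone in $n$, so the return to a fixed number of points
needs an argument.

\begin{lemma}\label{mult}
Let $(z_k)_{k\in\mn}$ be the occupancy numbers of $n$ points for fixed positive
frequencies $(p_k)_{k\in\mn}$ with sum $1$. Suppose that, as $n\to\infty$ along
some sequence, the sets $B=B_n\subset\mn$ satisfy $\kappa:=|B|\to\infty$ and
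$np_k\ge\kappa^{10}$ for $k\in B$. Then \eqref{cltB} holds along this sequence.
\end{lemma}

\begin{proof}
Let $z'_k$ be independent Poisson variables with means $np_k$. Put
$j:=\lfloor\log\kappa\rfloor$, $B':=B\cap[j]$ and $p:=\sum_{k>j}p_k$, so that
$p\to0$. Given their sums, $(z_k)_{k>j}$ and $(z'_k)_{k>j}$ have the same law.
Their total variation distance is thus that between the binomial $(n,p)$ law and
the Poisson $(np)$ law, which is at most $p$ by \cite{BH}. Lemma \ref{poi} now
applies to $B\setminus B'$. Since $\Psi(\kappa)-\Psi(\kappa-|B'|)=O(\log^2\kappa)$
by \eqref{psi}, relation \eqref{cltB} holds with $\Delta(B\setminus B')$ in place
of $\Delta(B)$.

For $i\ne k$ we have $1-p_i-p_k\ge\delta:=\min(p_1,p_2,p_3)$. The law of $(z_k)$
is that of $(z'_k)$ given $\sum z'_k=n$. Hence
$$\frac{\mmp\{z_i=s,\,z_k=t\}}{\mmp\{z'_i=s,\,z'_k=t\}}
=\frac{\mmp\{\sum_{l\ne i,k}z'_l=n-s-t\}}{\mmp\{\sum_lz'_l=n\}}
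\le\frac{C(n\delta)^{-1/2}}{n^{-1/2}}=C\delta^{-1/2}.$$
Taking $y=\kappa^2$ in \eqref{ins2} and using \eqref{equi} for the $z'_k$, we get
$$\me\big(\Delta(B)-\Delta(B\setminus B')\big)\le
C\delta^{-1/2}j\,(\log\kappa+\kappa^{-1})=O(\log^2\kappa),$$
which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $x:=\log n$, $u:=U(x)$, $B_n:=\{k:\lambda_k\ge u^{20}\}$ and
$\kappa_n:=|B_n|$. We claim that
\begin{equation}\label{kap}
\me\kappa_n\le u\quad\text{and}\quad\mmp\{\sqrt u\le\kappa_n\le u^2\}\to1 .
\end{equation}
If $k\in B_n$ then $S_{k-1}\le x$. This gives the first relation and the upper
bound in the second. For the lower bound take $j:=\lceil u^{2/3}\rceil$. By
\eqref{eri},
$$\mmp\{S_j>x/2\}\le\mmp\Big\{\sum_{k\le j}\min(\xi_k,x)>x/2\Big\}
\le\frac{2jm(x)}x\le\frac{4j}u\to0 .$$
The expected number of $k\le j$ with $\eta_k>x/4$ is $o(j)$. So, with probability
tending to one, at least $j/2$ indices satisfy $\lambda_k\ge e^{x/4}\ge u^{20}$.
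This proves \eqref{kap}.

Every sequence of $n$'s has a subsequence along which, almost surely,
$\sqrt u\le\kappa_n\le u^2$ from some point on. Along it Lemma \ref{mult} applies
to almost every realization of $(P_k)$. By dominated convergence, \eqref{cltB}
holds unconditionally along the subsequence, and hence as $n\to\infty$, with
$z_k=Z_{n,k}$, $B=B_n$ and $\kappa=\kappa_n$.

It remains to restore the other boxes. By \eqref{ins1}, Jensen's inequality and
\eqref{dri},
$$\me|\log T_n-\log O_n-\Delta(B_n)|\le\me\sum_k\log(1+\lambda_k)1_{\{\lambda_k<u^{20}\}}
=O(\log^2u).$$
Similarly,
\begin{equation}\label{Kn}
\me|K_n-\kappa_n|\le\me\sum_{k\notin B_n}\min(1,\lambda_k)+\me\sum_{k\in B_n}e^{-\lambda_k}
=O(\log u).
\end{equation}
Hence $K_n/\kappa_n\tp1$, and $\Psi(K_n)-\Psi(\kappa_n)=O_P(\log^2u)$ by
\eqref{psi}. These errors are negligible in view of \eqref{kap}. The last
assertion of the theorem follows from $\Psi(t)\sim t\log t$.
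\end{proof}

\section{Weak convergence of $\log O_n$}\label{weak}

\subsection{Reduction to a random walk}

From now on $x$ is a real parameter. Put $G(y):=\me(y-\eta)^+$, so that
$G(y)=H'(y)=\int_0^{y^+}\mmp\{\eta\le s\}\,\dd s$, and define
$$L(x):=\log O_{\lfloor e^x\rfloor},\qquad I(x):=\sum_{k\ge0}G(x-S_k),\qquad
J(x):=\sum_{k\ge0}(x-S_k)^+ .$$

\begin{lemma}\label{red}
For every law of $W$,
\begin{equation}\label{Tn}
\me\Big|\log T_n-\sum_{k\ge1}\log^+\lambda_k\Big|=O(1),\quad n\to\infty,
\end{equation}
and, as $x\to\infty$,
\begin{equation}\label{LI}
L(x)=I(x)+o_P\big(x\sqrt{U(x)}\big),\qquad I(x)=J(x)+o_P(xU(x)).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be binomial with mean $\lambda$. If $\lambda\le1$ then
$\me\log^+Z\le\lambda$. If $\lambda>1$ then, treating $Z\ge\lambda/2$ and
$Z<\lambda/2$ separately,
$$|\log^+Z-\log\lambda|\le2(1+\log\lambda)|Z-\lambda|/\lambda .$$
The right-hand side has mean at most $2(1+\log\lambda)\lambda^{-1/2}$. Now
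\eqref{Tn} follows from \eqref{dri}.

Let $n=\lfloor e^x\rfloor$. By Theorem \ref{gap}, \eqref{kap} and \eqref{Kn},
$$\log T_n-\log O_n=O_P(U(x)\log U(x))=o_P\big(x\sqrt{U(x)}\big).$$
The sum in \eqref{Tn} differs from $\sum_{k\ge1}(x-S_{k-1}-\eta_k)^+$ by a
quantity whose absolute value has mean at most $(x-\log n)U(x)=o(1)$. The
variables $(x-S_{k-1}-\eta_k)^+-G(x-S_{k-1})$ are martingale differences with
conditional variances at most $1_{\{S_{k-1}\le x\}}\me\min(\eta,x)^2$. Since
$\me\min(\eta,x)^2=o(x^2)$, their sum has variance $o(x^2U(x))$. This proves the
first relation in \eqref{LI}. The second holds because $J\ge I$ and
$\me(J(x)-I(x))\le U(x)\me\min(\eta,x)=o(xU(x))$.
\end{proof}

The next two lemmas make no assumption of regular variation. This matters in
Section \ref{nec}.

\begin{lemma}\label{lin}
Let $x\to\infty$ along some sequence. Suppose that integers $r\to\infty$ and
positive numbers $\beta,c$, all depending on $x$, satisfy $r\beta\sim x$,
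$\beta=o(c)$, $c=o(x)$ and $(S_r-r\beta)/c\dod Y(1)$, where $Y$ is a L\'evy
process. Then
$$\frac{I(x)-H(x)/\beta}{rc}\ \dod\ -\int_0^1Y(t)\,\dd t .$$
\end{lemma}

\begin{proof}
By Skorokhod's theorem (S2), the processes
$Y_x(t):=(S_{\lfloor rt\rfloor}-\lfloor rt\rfloor\beta)/c$ converge weakly to
$Y$. Hence $\Theta:=\max_{k\le2r}|S_k-k\beta|=O_P(c)$ and
$$\frac1{rc}\sum_{k<r}(S_k-k\beta)=\int_0^1Y_x(t)\,\dd t\ \dod\ \int_0^1Y(t)\,\dd t .$$
Fix $\varepsilon\in(0,1)$. The event $\{\Theta\le\varepsilon x/4\}$ has
probability tending to one. On it, for large $x$, both $x-S_k$ and $x-k\beta$
exceed $\varepsilon x/2$ if $k\le(1-\varepsilon)r$, and both are negative if
$k\ge(1+\varepsilon)r$. The slope of $G$ lies in $[0,1]$ everywhere, and it is
within $\mmp\{\eta>\varepsilon x/2\}$ of $1$ to the right of $\varepsilon x/2$.
Therefore
$$\Big|I(x)-\sum_{k\ge0}G(x-k\beta)+\sum_{k<r}(S_k-k\beta)\Big|
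\le\big(r\,\mmp\{\eta>\varepsilon x/2\}+4\varepsilon r+2\big)\Theta .$$
As $\varepsilon$ is arbitrary, the left-hand side is $o_P(rc)$. Finally,
monotonicity of $G$ gives
$0\le\sum_{k\ge0}G(x-k\beta)-H(x)/\beta\le G(x)\le x=o(rc)$.
\end{proof}

If $\me e^{izY(1)}=e^{\psi(z)}$, then $\int_0^1Y(t)\,\dd t=\int_0^1(1-s)\,\dd Y(s)$
has characteristic exponent
\begin{equation}\label{exp}
z\mapsto\int_0^1\psi(zs)\,\dd s .
\end{equation}

We identify a nonnegative, nondecreasing, right-continuous function $\Upsilon$ on
$[0,\infty)$ with a measure, which has mass $\Upsilon(0)$ at the origin. Define
\begin{equation}\label{Mj}
M_0(t):=1,\qquad M_j(t):=\int_{[0,t]}(t-y)M_{j-1}(t-y)\,\Upsilon(\dd y),\quad j\in\mn .
\end{equation}
For $\Upsilon(y)=y^\alpha$, $\alpha\ge0$ (the unit mass at $0$ if $\alpha=0$),
induction with the beta integral gives
\begin{equation}\label{Mpow}
M_j(t)=t^{j(1+\alpha)}\prod_{i=1}^j
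\frac{\Gamma(1+\alpha)\Gamma(i(1+\alpha)+1-\alpha)}{\Gamma(i(1+\alpha)+1)} .
\end{equation}
In this case
\begin{equation}\label{ratio}
\frac{2M_2(t)}{M_1(t)^2}=\frac{2\Gamma(2+\alpha)\Gamma(3+\alpha)}{\Gamma(3+2\alpha)} .
\end{equation}
The right-hand side equals $1$ at $\alpha=1$. It is strictly decreasing in
$\alpha$, because $\Gamma'/\Gamma$ is increasing.

\begin{lemma}\label{mom}
Suppose $x_i\to\infty$ and $U(x_iy)/U(x_i)\to\Upsilon(y)$ at all continuity points
$y>0$ of $\Upsilon$. Then, for each $t>0$, both $J(tx_i)/(x_iU(x_i))$ and
$L(tx_i)/(x_iU(x_i))$ converge in distribution to a variable $J_t$ whose law is
determined by the moments $\me J_t^j=j!\,M_j(t)$.
\end{lemma}

\begin{proof}
The quantity $J(x)^j/j!$ lies between the sums of $\prod_{l=1}^j(x-S_{k_l})^+$
over $k_1<\dots<k_j$ and over $k_1\le\dots\le k_j$. The mean of the second sum is
$$\int_{[0,\infty)^j}\prod_{l=1}^j(x-y_1-\dots-y_l)^+\,U(\dd y_1)\cdots U(\dd y_j).$$
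The mean of the first is the same integral with the unit atom of $U$ at $0$
removed in the variables $y_2,\dots,y_j$. Take $x=tx_i$ and rescale the variables
by $x_i$. The integrand is continuous with compact support, and $U(x_i)\to\infty$.
So both means, divided by $(x_iU(x_i))^j$, tend to $M_j(t)$. Since
$M_j(t)\le(t\Upsilon(t))^j$, the method of moments applies. The assertion for $L$
follows from \eqref{LI} and $U(tx_i)\le(1+t)U(x_i)$.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{main}}

By (S1), $v$ is regularly varying exactly when one of (a)--(f) holds. Let
$x=\log n$. By \eqref{LI}, we may replace $\log O_n$ by $I(x)$ whenever
$x^{3/2}=O(a_n)$.

\emph{Cases {\rm(a)--(c)}.} Put $\alpha:=2$ in (a) and (b), and
$c(t):=\sigma\sqrt t$ in (a). In all three cases $c$ is regularly varying with
index $1/\alpha$, and $\sqrt t=O(c(t))$. The classical limit theorems
\cite[XVII.5]{Fel} give $(S_r-\mu r)/c(r)\dod-X$, with $X$ as in the statement.
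Apply Lemma \ref{lin} with $\beta=\mu$, $r=\lfloor x/\mu\rfloor$ and $c=c(r)$. By
\eqref{exp} the limit has the law of $(\alpha+1)^{-1/\alpha}X$, while
$rc(r)\sim\mu^{-1-1/\alpha}xc(x)$.

\emph{Case {\rm(d)}.} Here $m$ is slowly varying and $y\bF(y)=o(m(y))$, see
\cite[Proposition 1.5.9a]{BGT}. The function $m/\bF$ is regularly varying with
index $1$, and $c$ is its asymptotic inverse. Thus $c$ exists, $c=x^{1+o(1)}$ and
$c/x\sim c\bF(c)/m(c)\to0$. Take $\beta=m(c)$ and $r=\lfloor x/\beta\rfloor$. Then
$r\bF(c)\to1$, so $(S_r-rm(c))/c$ converges to the stable law with exponent
$$\psi(z)=\int_0^\infty\big(e^{izy}-1-iz\min(y,1)\big)\frac{\dd y}{y^2}
=-\frac\pi2|z|-iz(\log|z|+\gamma).$$
Lemma \ref{lin} applies, $rc\sim a_n=x^{2+o(1)}$, and $\int_0^1\psi(-zs)\,\dd s$
is the exponent in the statement.

\emph{Case {\rm(e)}.} By (S3),
$U(x)\bF(x)\to1/(\Gamma(1-\alpha)\Gamma(1+\alpha))$. Apply Lemma \ref{mom} with
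$\Upsilon(y)=y^\alpha$ and $t=1$, and use \eqref{Mpow}. The limit is
nondegenerate by \eqref{ratio}.

\emph{Case {\rm(f)}.} Now $\log\lambda_k=x-\nu-(k-1)\mu$, and \eqref{Tn} gives
$$\log T_n=\sum_{k\ge0}(x-\nu-k\mu)^++O_P(1)=\frac{(x-\nu)^2}{2\mu}+\frac x2+O_P(1).$$
In the proof of Theorem \ref{gap} we have $\kappa_n=x/\mu+O(\log x)$. By
\eqref{Kn} and \eqref{psi}, $K_n=x/\mu+O_P(\log x)$ and
$\Psi(K_n)=\Psi(x/\mu)+O_P(\log^2x)$. Theorem \ref{gap} finishes the proof.\qed

\subsection{Proof of Corollary \ref{rh}}

We use the Mellin transform argument of Hardy and Littlewood \cite{HL}. Let
$E(t):=\Psi(t)-t\log t+t$. The replacement is permissible if and only if
$E(t)=o(\sqrt t\log t)$ along $t=\mu^{-1}\log n$. As $E'$ is bounded on
$[1,\infty)$ by \eqref{psi}, this is equivalent to the same estimate as
$t\to\infty$ through the reals. For $1<\Re s<2$, termwise integration gives
$$\int_0^\infty\Psi(t)t^{-s-1}\,\dd t=-\Gamma(-s)\frac{\zeta'(s)}{\zeta(s)} .$$
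Suppose the estimate holds. We have $\Psi(t)=O(t^2)$ near $0$, and
$\int_1^\infty(t\log t-t)t^{-s-1}\dd t=(s-1)^{-2}-(s-1)^{-1}$. Hence the left-hand
side continues analytically to $1/2<\Re s<2$, $s\ne1$. As $\Gamma$ has no zeros,
$\zeta$ has none in this region, which is the Riemann hypothesis.

Conversely, invert the transform and move the contour to $\Re s=-1/2$. This is
allowed because $\Gamma$ decays exponentially in vertical strips, while
$\zeta'/\zeta=O(\log^2|\Im s|)$ on the new contour and on suitable horizontal
segments \cite[Chapter 17]{Dav}. The double pole at $1$ contributes $t\log t-t$,
and so
$$E(t)=-\sum_\rho\Gamma(-\rho)t^\rho+O(1),$$
the sum being over the nontrivial zeros. Since $\sum_\rho|\Gamma(-\rho)|<\infty$,
the Riemann hypothesis gives $E(t)=O(\sqrt t)$.\qed

\section{Necessity of regular variation}\label{nec}

Throughout this section we assume that
\begin{equation}\label{hyp}
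(L(x)-b(x))/a(x)\ \dod\ X,\quad x\to\infty,
\end{equation}
where $X$ is nondegenerate, $a(x):=a_{\lfloor e^x\rfloor}$ and
$b(x):=b_{\lfloor e^x\rfloor}$. We may assume $\sigma^2=\infty$, for otherwise $v$
has a finite positive limit.

\subsection{Macroscopic jumps}

Call a sequence $x_i\to\infty$ \emph{heavy} if
$\liminf_iU(x_i)\bF(\varepsilon x_i)>0$ for some $\varepsilon>0$.

\begin{lemma}\label{heavy}
There is $\alpha\in[0,1)$ such that $U(x_iy)/U(x_i)\to y^\alpha$ for all $y>0$
along every heavy sequence.
\end{lemma}

\begin{proof}
By Helly's theorem it suffices to identify a subsequential limit $\Upsilon$ of
the functions $U(x_i\,\cdot)/U(x_i)$. We have $\Upsilon(2y)\le2\Upsilon(y)$ and
$\Upsilon(1)\ge1$, so $\Upsilon$ is positive on $(0,\infty)$. Let $J_t$ be as in
Lemma \ref{mom}.

Fix $t,\delta>0$. The number of $k\le\delta U(x_i)$ with $\xi_k>\varepsilon x_i$
is binomial, with the number of trials tending to infinity and the mean bounded
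away from $0$. So it exceeds $t/\varepsilon$ with probability bounded away from
$0$. On that event $J(tx_i)\le\delta tx_iU(x_i)$. Hence
$\mmp\{J_t\le\delta t\}>0$ for all $\delta>0$, that is, the left endpoint of the
support of $J_t$ is $0$. As $\me J_t=M_1(t)>0$, the variable $J_t$ is
nondegenerate.

Apply the convergence of types theorem (S4) to $L(tx_i)$. By \eqref{hyp},
$J_t\od A_tX+B_t$ with $A_t>0$. Therefore the support of $X$ has a finite left
endpoint $x_*$, and $J_t\od A_t(X-x_*)$. It follows that
$M_j(t)=C_jM_1(t)^j$ for all $t$ and $j$, with constants $C_j$ depending only on
the law of $X$. By Lemma \ref{rigid}, $\Upsilon(y)=\Upsilon(1)y^\alpha$ for some
$\alpha\ge0$. Since $1$ is a continuity point, $\Upsilon(1)=1$. The expression
\eqref{ratio} equals $2C_2=\me J_t^2/(\me J_t)^2>1$. So $\alpha<1$, and $\alpha$
is determined by the law of $X$.
\end{proof}

\begin{lemma}\label{dich}
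Either case {\rm(e)} holds, or
\begin{equation}\label{rs}
x\bF(x)=o(m(x)),\quad x\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
If there is no heavy sequence, then $U(x)\bF(x)\to0$, and \eqref{rs} follows from
\eqref{eri}. Suppose there is one. Let $\varphi(s):=1-\me e^{-s\xi}$ and
$q(x):=\varphi(2/x)/\varphi(1/x)$. The Laplace transform of the measure $U$ is
$1/\varphi$, so
$$\frac1{\varphi(s/x)U(x)}=s\int_0^\infty e^{-sy}\,\frac{U(xy)}{U(x)}\,\dd y .$$
Recall that $U(xy)\le(1+y)U(x)$. It follows that $1/\varphi(1/x)\le2U(x)$. By
Lemma \ref{heavy} and dominated convergence, it also follows that
$q(x_i)\to2^\alpha$ along heavy sequences. Further, for every $\varepsilon>0$,
$$0\le2-q(x)=\frac{\me(1-e^{-\xi/x})^2}{\varphi(1/x)}\le\varepsilon+2U(x)\bF(\varepsilon x).$$
So $q(x_i)\to2$ along any sequence with no heavy subsequence.

Thus the limit points of $q$ at $\infty$ lie in $\{2^\alpha,2\}$ and include
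$2^\alpha<2$. They form an interval, since $q$ is continuous. Hence
$q(x)\to2^\alpha$, and every sequence tending to $\infty$ has a heavy
subsequence. By Lemma \ref{heavy}, $U$ is regularly varying with index $\alpha$.
By (S3), case (e) holds.
\end{proof}

\subsection{The relatively stable case}

Assume \eqref{rs}. Then $m$ is slowly varying, because $xm'(x)/m(x)\to0$, and
$v(x)=2\int_0^xy\bF(y)\,\dd y=o(xm(x))$. Put $h:=\lfloor x/(4m(x))\rfloor$ and
$r:=4h$. By \eqref{eri}, $r$ is of the same order as $U(x)$. Since $r\bF(x)\to0$
and $rv(x)=o(x^2)$, truncation at $x$ and Chebyshev's inequality give
\begin{equation}\label{wlln}
S_{\lfloor rt\rfloor}/x\ \tp\ t,\quad t\ge0 .
\end{equation}
Hence $J(x)/(xr)=\int_0^\infty(1-S_{\lfloor rt\rfloor}/x)^+\dd t\tp1/2$. By
\eqref{LI} also $L(x)/(xr)\tp1/2$. As $X$ is nondegenerate, this forces
\begin{equation}\label{aup}
a(x)=o(xr).
\end{equation}

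To use Lemma \ref{lin} we need tightness of the random walk on the scale
$a(x)/r$. We obtain it by interchanging two blocks of steps. Set
$$V_k:=\sum_{j\le k}(\xi_j-\xi_{h+j}),\quad k\le h,\qquad
\Sigma^2:=\sum_{j\le h}(\xi_j-\xi_{h+j})^2 .$$

\begin{lemma}\label{swap}
As $x\to\infty$, uniformly in $t>0$,
\begin{equation}\label{sw}
\mmp\{h\Sigma>8t\}\le16\,\mmp\{|I(x)-b(x)|>t\}+o(1).
\end{equation}
Moreover, $\mmp\{h\Sigma>\delta x\sqrt{U(x)}\}\to1$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Interchange $\xi_j$ and $\xi_{h+j}$ for all $j\le h$. Denote the resulting walk by
$\widetilde S_k$, and put $\widetilde I:=\sum_kG(x-\widetilde S_k)$, so that
$\widetilde I\od I(x)$. For $1\le k\le h$ we have $S_k-\widetilde S_k=V_k$ and
$S_{h+k}-\widetilde S_{h+k}=V_h-V_k$. The two walks agree from time $2h$ on. Thus
$\sum_k(S_k-\widetilde S_k)=hV_h$. On the event $E:=\{S_{2h}\le3x/4\}$, whose
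probability tends to one by \eqref{wlln}, the bound on the slope of $G$ gives
$$|\widetilde I-I(x)-hV_h|\le3h\,\mmp\{\eta>x/4\}\max_{k\le h}|V_k| .$$

Condition on the unordered pairs $\{\xi_j,\xi_{h+j}\}$, $j\le h$. They determine
$E$ and $\Sigma$, and the increments of $V$ then have independent symmetric
signs. The conditional second moment of $V_h$ is $\Sigma^2$, and the fourth is at
most $3\Sigma^4$. By the Paley-Zygmund inequality, $|V_h|\ge\Sigma/2$ with
conditional probability at least $3/16$. By Kolmogorov's inequality,
$\max_k|V_k|>4\Sigma$ with conditional probability at most $1/16$. Let $x$ be so
large that $\mmp\{\eta>x/4\}\le1/48$. Then, on $E$, the inequality
$|\widetilde I-I(x)|\ge h\Sigma/4$ has conditional probability at least $1/8$.
Therefore
$$\mmp(\{h\Sigma>8t\}\cap E)\le8\,\mmp\{|\widetilde I-I(x)|>2t\}
\le16\,\mmp\{|I(x)-b(x)|>t\}.$$

For the second assertion, the Cauchy-Schwarz inequality gives
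$$\sqrt h\,\Sigma\ge\sum_{j\le h}|\xi_j-\xi_{h+j}|
=S_{2h}-2\sum_{j\le h}\min(\xi_j,\xi_{h+j}).$$
If $\mu<\infty$, the middle sum divided by $x$ tends in probability to
$\me|\xi_1-\xi_2|/(4\mu)>0$. If $\mu=\infty$, then $h=o(x)$. Also
$\me\min(\xi_1,\xi_2)=\int_0^\infty\bF(y)^2\dd y<\infty$, as
$\bF(y)=O(y^{-2/3})$ by \eqref{rs}. So the right-hand side divided by $x$ tends
in probability to $1/2$. It remains to recall that $h$ is of the order of $U(x)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
By Lemma \ref{dich} we may assume \eqref{rs}. If $a(x)=o(x\sqrt{U(x)})$ along some
sequence, then $I(x)-b(x)=o_P(x\sqrt{U(x)})$ along it, by \eqref{hyp} and
\eqref{LI}. This contradicts Lemma \ref{swap}. Hence $x\sqrt{U(x)}=O(a(x))$, and
\eqref{LI} gives
\begin{equation}\label{IX}
(I(x)-b(x))/a(x)\ \dod\ X .
\end{equation}
Put $c:=a(x)/r$. Then $x/\sqrt r=O(c)$, so $c\to\infty$ and $x/r=o(c)$. By
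\eqref{aup}, $c=o(x)$.

By \eqref{sw} and \eqref{IX}, $\Sigma/c$ is tight as $x\to\infty$. So is $V_h/c$,
by the conditional Chebyshev inequality. Now $V_h$ is the difference of two
independent copies of $S_h$. Let $h\beta$ be a median of $S_h$. The
symmetrization inequality $\mmp\{|S_h-h\beta|>t\}\le2\,\mmp\{|V_h|>t\}$ shows that
$(S_h-h\beta)/c$ is tight. Adding four independent copies, we see that
$Q_x:=(S_r-r\beta)/c$ is tight. Also $r\beta\sim x$ by \eqref{wlln}.

Any subsequential limit of $Q_x$ is infinitely divisible. Hence it is the law of
$Y(1)$ for a L\'evy process $Y$, with exponent $\psi$ say. Lemma \ref{lin}
applies along the subsequence. Comparing it with \eqref{IX}, we find that $-X$
has the law of $\int_0^1Y(t)\,\dd t$ up to a shift. So $Y(1)$ is nondegenerate.
Moreover, by \eqref{exp} and the identity
$$\psi(z)=\frac{\dd}{\dd z}\Big(z\int_0^1\psi(zs)\,\dd s\Big),$$
the law of $X$ determines $\psi$ up to a linear term. All subsequential limits of
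$Q_x$ are therefore shifts of one law. If $\theta_x$ is defined by
$\me\arctan(Q_x-\theta_x)=0$, then $Q_x-\theta_x$ converges in distribution to a
nondegenerate limit.

The function $x/m(x)$ is continuous and tends to $\infty$, so $h$ takes every
large integer value. Thus $S_{4h}$, suitably centered and scaled, has a
nondegenerate limit as $h\to\infty$. The scaling constants tend to $\infty$, so
the same is true of $S_k$ as $k\to\infty$. Hence $\xi$ belongs to the domain of
attraction of a stable law, and $v$ is regularly varying by (S1).
\end{proof}

\section{Appendix}

We first record the standard facts used above.

\begin{itemize}
\item[(S1)] The function $v(y)=\int_0^{y^2}\bF(\sqrt s)\,\dd s$ is nondecreasing
and $v(y)/y^2$ is nonincreasing. So its index of regular variation, if any, is
$2-\alpha$ with $\alpha\in[0,2]$. For $\alpha<2$, $v$ has this index if and only
if $\bF$ is regularly varying with index $-\alpha$. It is slowly varying if and
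only if $\me\xi^21_{\{\xi\le y\}}$ is. A nondegenerate $\xi$ is attracted to a
stable law if and only if one of these conditions holds with $\alpha\in(0,2]$.
See \cite[Theorems 1.5.11 and 1.7.2]{BGT} and \cite[VIII.9, XVII.5]{Fel}.

\item[(S2)] Consider a sequence of random walks and integers $r\to\infty$. If the
position after $r$ steps converges in distribution to $Y(1)$, where $Y$ is a
L\'evy process, then the positions after $\lfloor rt\rfloor$ steps, $t\ge0$,
converge weakly to $Y$ in the $J_1$-topology \cite[Theorem 16.14]{Kal}.

\item[(S3)] For $\alpha\in[0,1)$, $U$ is regularly varying with index $\alpha$ if
and only if $\bF$ is regularly varying with index $-\alpha$. In that case
$U(y)\bF(y)\to1/(\Gamma(1-\alpha)\Gamma(1+\alpha))$. See \cite[Theorem 1.7.1 and
Corollary 8.1.7]{BGT}.

\item[(S4)] If one sequence of random variables has nondegenerate limits $X$ and
$X'$ under two choices of centering and positive scaling, then $X'\od AX+B$ for
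some $A>0$ and $B\in\mr$ \cite[VIII.2]{Fel}.
\end{itemize}

From number theory we need Mertens' estimates (see \cite[Chapter 4]{Apo})
\begin{equation}\label{mert}
\sum_{d\le y}\frac{\Lambda(d)}d=\log y+O(1),\qquad\sum_{p\le y}\frac{\log p}p=\log y+O(1),
\end{equation}
and their consequences
\begin{equation}\label{cheb}
\sum_{d\le y}\Lambda(d)=O(y),\qquad\sum_{d>y}\Lambda(d)d^{-2}=O(1/y).
\end{equation}
Splitting the following sum at $d=t$, we obtain
\begin{equation}\label{psi}
\Psi'(t)=\sum_d\frac{\Lambda(d)}d\,(1-e^{-t/d})=\log t+O(1),\quad t\ge1 .
\end{equation}

\begin{lemma}\label{div}
Let $z,z'$ be independent Poisson variables with means $\lambda'\ge\lambda\ge1$,
where $\lambda=\me z$. With an absolute constant $C$, for all $d\in\mn$ and $y\ge1$,
$$|\mmp\{d\mid z\}-1/d|\le C\lambda^{-1/2},\qquad
\me g_y(z,z')\le C(y^{-1}+\lambda^{-1/3}).$$
\end{lemma}

\begin{proof}
The sequence $(\mmp\{z=i\})_{i\in\mathbb Z}$ is unimodal with maximum
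$O(\lambda^{-1/2})$, so its total variation is $O(\lambda^{-1/2})$. The
probabilities of any two residue classes modulo $d$ differ by at most this total
variation. Since also $\mmp\{z=0\}=O(\lambda^{-1/2})$, the first bound follows.

Now $\me g_y(z,z')=\sum_{d>y}\Lambda(d)\mmp\{d\mid z\}\mmp\{d\mid z'\}$. For
$d\le\sqrt\lambda$ both probabilities are at most $C/d$, and these terms
contribute $O(1/y)$ by \eqref{cheb}. For $d>\sqrt\lambda$ we have
$\mmp\{d\mid z'\}\le C\lambda^{-1/2}$. These terms contribute at most
$C\lambda^{-1/2}\me\log^+z\le C\lambda^{-1/2}\log(1+\lambda)$.
\end{proof}

The last lemma is the key step in the proof of Lemma \ref{heavy}.

\begin{lemma}\label{rigid}
Let $0<\Upsilon(2y)\le2\Upsilon(y)$ for $y>0$. Suppose that the functions
\eqref{Mj} satisfy $M_j(t)=C_jM_1(t)^j$ for all $t>0$ and $j\in\mn$, with
constants $C_j$. Then $\Upsilon(y)=\Upsilon(1)y^\alpha$, $y>0$, for some
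$\alpha\ge0$.
\end{lemma}

\begin{proof}
The function $M(t):=M_1(t)=\int_0^t\Upsilon(y)\,\dd y$ is continuous and strictly
increasing, and the $C_j$ are positive. Let $\pi_t$ be the image of the
probability measure $(t-y)\Upsilon(\dd y)/M(t)$ on $[0,t]$ under the map
$y\mapsto M(t-y)/M(t)$. By \eqref{Mj}, the $j$th moment of $\pi_t$ is
$C_{j+1}/C_j$. A law on $[0,1]$ is determined by its moments, so $\pi_t=\pi$ does
not depend on $t$.

An atom of $\Upsilon$ at $y_0>0$ would give $\pi$ an atom at $M(t-y_0)/M(t)$ for
every $t>y_0$. These points fill an interval, which is impossible. So $\Upsilon$
is continuous on $(0,\infty)$, and $M'=\Upsilon$ there. The function
$\tau(t):=M(t)/M'(t)$ is continuous, and $t/4\le\tau(t)\le t$ because
$\Upsilon(t/2)\ge\Upsilon(t)/2$. Hence $\tau$ takes every positive value.

For $s\in(0,1)$ define $y_t(s)$ by $M(t-y_t(s))=(1-s)M(t)$. As $s\downarrow0$ with
$t$ fixed, $y_t(s)\sim\tau(t)s$ and
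$$g(s):=\pi[1-s,1]=\frac1{M(t)}\int_{[0,\,y_t(s)]}(t-y)\,\Upsilon(\dd y)
\ \sim\ \frac{t\,\Upsilon(y_t(s))}{M(t)} .$$
Let $f_*(\lambda)$ and $f^*(\lambda)$ be the lower and upper limits of
$\Upsilon(\lambda s)/g(s)$ as $s\downarrow0$. By monotonicity of $\Upsilon$,
\begin{equation}\label{sand}
f^*(\lambda)\le M(t)/t\le f_*(\lambda')\quad\text{whenever}\quad0<\lambda<\tau(t)<\lambda' .
\end{equation}
Since $\tau$ is onto, $f_*$ and $f^*$ are positive and finite, and
$f^*(\lambda)\le f_*(\lambda')$ for all $\lambda<\lambda'$. So they coincide off a
countable set. Consequently $\Upsilon(\lambda s)/\Upsilon(s)$ has a finite
positive limit as $s\downarrow0$ for all but countably many $\lambda$. For a
monotone function this implies regular variation \cite[VIII.8, Lemma 1]{Fel}.
Thus $f_*(\lambda)=f^*(\lambda)=A\lambda^\alpha$ for some $A>0$ and $\alpha\ge0$.
Now \eqref{sand} yields
$$M(t)/t=A\big(M(t)/M'(t)\big)^\alpha,\quad t>0 .$$
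If $\alpha=0$, then $M(t)=At$. If $\alpha>0$, then
$M(t)^{1/\alpha-1}M'(t)=(At)^{1/\alpha}$, and integration from $0$ shows that
$M(t)$ is a constant multiple of $t^{1+\alpha}$. Differentiating completes the
proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AIM} G. Alsmeyer, A. Iksanov and A. Marynych (2017). Functional limit
theorems for the number of occupied boxes in the Bernoulli sieve.
\emph{Stochastic Process. Appl.} 127, 995--1017.

\bibitem{Apo} T. M. Apostol (1976). \emph{Introduction to Analytic Number
Theory}. Springer.

\bibitem{AT} R. Arratia and S. Tavar\'e (1992). Limit theorems for combinatorial
structures via discrete process approximations. \emph{Random Structures
Algorithms} 3, 321--345.

\bibitem{BH} A. D. Barbour and P. Hall (1984). On the rate of Poisson
convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95, 473--480.

\bibitem{BT} A. D. Barbour and S. Tavar\'e (1994). A rate for the
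Erd\H{o}s-Tur\'an law. \emph{Combin. Probab. Comput.} 3, 167--176.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1989).
\emph{Regular Variation}. Cambridge University Press.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart (2013). \emph{Concentration
Inequalities}. Oxford University Press.

\bibitem{BIM} D. Buraczewski, A. Iksanov and A. Marynych (2020). A Brownian weak
limit for the least common multiple of a random $m$-tuple of integers.
arXiv:2004.05643.

\bibitem{Dav} H. Davenport (2000). \emph{Multiplicative Number Theory}, 3rd ed.
Springer.

\bibitem{DP} J. M. DeLaurentis and B. G. Pittel (1985). Random permutations and
Brownian motion. \emph{Pacific J. Math.} 119, 287--301.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an (1967). On some problems of a
statistical group-theory III. \emph{Acta Math. Acad. Sci. Hungar.} 18, 309--320.

\bibitem{Eri} K. B. Erickson (1973). The strong law of large numbers when the
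mean is undefined. \emph{Trans. Amer. Math. Soc.} 185, 371--381.

\bibitem{Fel} W. Feller (1971). \emph{An Introduction to Probability Theory and
Its Applications}, Vol. II, 2nd ed. Wiley.

\bibitem{GIM10} A. Gnedin, A. Iksanov and A. Marynych (2010). Limit theorems for
the number of occupied boxes in the Bernoulli sieve. \emph{Theory Stoch.
Process.} 16(32), no. 2, 44--57.

\bibitem{GIM} A. Gnedin, A. Iksanov and A. Marynych (2012). A generalization of
the Erd\H{o}s-Tur\'an law for the order of random permutation. \emph{Combin.
Probab. Comput.} 21, 715--733. arXiv:1104.4953.

\bibitem{HL} G. H. Hardy and J. E. Littlewood (1916). Contributions to the theory
of the Riemann zeta-function and the theory of the distribution of primes.
\emph{Acta Math.} 41, 119--196.

\bibitem{Iks} A. Iksanov (2013). Functional limit theorems for renewal shot noise
processes with increasing response functions. \emph{Stochastic Process. Appl.}
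123, 1987--2010. arXiv:1202.1950.

\bibitem{KM} Z. Kabluchko and A. Marynych (2016). Renewal shot noise processes in
the case of slowly varying tails. arXiv:1605.02659.

\bibitem{Kal} O. Kallenberg (2002). \emph{Foundations of Modern Probability},
2nd ed. Springer.

\bibitem{SZ} J. Storm and D. Zeindler (2015). The order of large random
permutations with cycle weights. \emph{Electron. J. Probab.} 20, no. 126.

\bibitem{Zach} V. Zacharovas (2004). \emph{Distribution of Random Variables on
the Symmetric Group}. Doctoral dissertation, Vilnius University. arXiv:0901.1733.

\end{thebibliography}
\end{document}
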